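# Weak disorder produces coexistence in the spatial Moran model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-type Moran model on $\mathbb Z^d$ with one individual per site and nearest-neighbour resampling. Every site carries two random resampling rates, one for each type, which are independent for different sites and fixed in time. The rates fluctuate by $\varepsilon$ around $1$ and on average favour neither type. We show that, for $d\ge2$ and $\varepsilon$ small, this disorder protects both types: a single mutant survives with positive probability, there is an equilibrium in which the two types coexist, and fixation on a torus takes a time exponential in the volume. All three statements remain true when one type is given a uniform advantage that is a small multiple of $\varepsilon^2$. For $d=1$, symmetric disorder never allows a mutant to survive.

## 1 Introduction

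Resampling destroys genetic diversity, and a basic problem in population genetics is to identify the forces that maintain it. One candidate, going back to Levene [Lev53], is a habitat in which different types do well in different places. We prove that, on a lattice of dimension two or more, an arbitrarily weak random variation of the habitat is enough.

### 1.1 The two-type spatial Moran model

Place one individual, of type $0$ or $1$, on each site of $\mathbb Z^d$. At rate $1$ each individual *resamples*, i.e., takes over the type of a uniformly chosen neighbour. This process is also known as the voter model. It loses diversity in three senses.

- A mutant family founded by one individual dies out a.s., because its size is a martingale.
- For $d\le2$, every equilibrium is a mixture of the two monotype states [Lig85, Chapter V]. For $d\ge3$ there are other equilibria, but they disappear as soon as one type has a uniform advantage, however small [BG81].
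- On a torus with $N$ sites, fixation takes a time of order $N\log N$ for $d=2$ and of order $N$ for $d\ge3$ [Cox89].

### 1.2 Random resampling rates that depend on the type

Athreya, den Hollander and Röllin [AHR24] modelled a heterogeneous habitat by giving each individual a random resampling rate. On the complete graph, under tail and moment conditions, they obtained a Fisher-Wright limit whose diffusion constant depends on the disorder. Hartung and Mönch [HM24] treated heavy-tailed waiting times. In both works the rate does not depend on the type. A weighted type frequency is then a martingale, and the disorder cannot protect a rare type.

We allow the rate $R_x(a)$ at site $x$ to depend on the type $a$ that occupies $x$. If the surroundings of $x$ held type $1$ at a small fixed frequency $u$, then $x$ would have type $1$ with probability close to $uR_x(0)/R_x(1)$. For symmetric disorder this ratio of rates has mean larger than $1$, which suggests that a rare type has an advantage. The argument ignores the fact that a mutant is mostly surrounded by its own relatives, and in dimension one its conclusion is false.

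Versions of the model are known as the *partisan* or *random-field* voter model [MGR10, BMM13]. Coexistence and exponential fixation times have been predicted from mean-field calculations and from simulations in two dimensions [PC10, BMM13, BMMM15]. On the complete graph, exponential fixation times were proved in [BDFFM14]. Ferreira [Fer90] studied survival for a one-dimensional biased voter model in a random environment. Klimek and Rosati [KR20] asked whether spatially heterogeneous selection enhances diversity, and derived scaling limits for a spatial $\Lambda$-Fleming-Viot process in a random environment. As far as we know, coexistence due to weak i.i.d. disorder has not been proved on any lattice $\mathbb Z^d$.

The theory of voter model perturbations [CDP13, CMP10] deals with translation-invariant perturbations, on time scales on which boundedly many ancestral lines remain distinct. Here the perturbation has size $\varepsilon$, but its effect becomes visible only after a time $\varepsilon^{-2}$, or $\varepsilon^{-2}\log(1/\varepsilon)$ when $d=2$. By then an ancestral line has branched at least order $1/\varepsilon$ times. The main task is to exhibit the cancellations between these branchings. For $d=2$ there is no room to lose a factor $\log(1/\varepsilon)$ in doing so.

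### 1.3 Main theorem

Let $\omega=(V_x(0),V_x(1))_{x\in\mathbb Z^d}$ have law $\mathbb P$, subject to the following assumption.

**Assumption 1.1.** The pairs $(V_x(0),V_x(1))$ are i.i.d. with values in $[-1,1]^2$, and

1. $\mathbb E[V_0(0)]=\mathbb E[V_0(1)]=0$ and $\mathbb E[V_0(0)^2]=\mathbb E[V_0(1)^2]$;
2. $\mathbb P(V_0(0)\ne V_0(1))>0$.

For instance, $V_x(0)$ and $V_x(1)$ may be independent copies of any non-degenerate centred variable in $[-1,1]$. The choice $V_x(1)=-V_x(0)=\pm1$ gives the partisan voter model. It is also allowed that only a small fraction of the sites distinguishes between the types.

For $0<\varepsilon\le\frac14$ and $|m|\le1$, put
$$
R_x(0)=1+\varepsilon V_x(0)+m\varepsilon^2,\qquad R_x(1)=1+\varepsilon V_x(1)-m\varepsilon^2. \tag{1.1}
$$
The parameter $m$ is a uniform advantage for type $1$. An individual of type $a$ at site $x$ resamples at rate $R_x(a)$. We write $\eta_t\in\{0,1\}^{\mathbb Z^d}$ for the configuration at time $t$, and $P^\omega_\eta$ for the quenched law started from $\eta$.

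**Theorem 1.2.** *Let $d\ge2$ and suppose that Assumption 1.1 holds. There are $\varepsilon_0,m_0>0$ such that, for all $0<\varepsilon\le\varepsilon_0$ and $|m|\le m_0$, the following hold $\mathbb P$-a.s.*

*(a) For either type, the process started from a single individual of that type contains that type at all times with positive $P^\omega$-probability.*

*(b) There is a stationary distribution under which a.s. both types occupy infinitely many sites.*

*(c) Run the process on $\{0,\dots,n-1\}^d$ with periodic boundary conditions, starting from independent fair coin tosses. Let $T_n^{\rm fix}$ be the first time at which only one type is left. There are $c,C\in(0,\infty)$, not depending on $n$ or $\omega$, such that*
$$
\lim_{n\to\infty}P^\omega\big(\mathrm e^{cn^d}\le T_n^{\rm fix}\le \mathrm e^{Cn^d}\big)=1 .
$$

The restriction on the dimension is necessary. The next statement is in the spirit of [Fer90] and is included for contrast.

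**Theorem 1.3.** *Let $d=1$ and $m=0$, and suppose that $(V_0(0),V_0(1))$ is exchangeable. Then, for every $\varepsilon\le\frac14$ and $\mathbb P$-a.e. $\omega$, a type that initially occupies finitely many sites dies out $P^\omega$-a.s.*

**Remark 1.4.** The proof shows that the disorder acts as balancing selection. The local frequency $u$ of type $1$ acquires a drift proportional to $u(1-u)(1-2u)$, of strength at least $c\varepsilon^2$ for $d\ge3$ and $c\varepsilon^2/\log(1/\varepsilon)$ for $d=2$. It comes from genealogies that branch twice at the same site and whose three lines then stay apart.

**Remark 1.5.** We expect coexistence for $d\ge2$ under symmetric disorder of any strength, but our proof needs $\varepsilon$ small. We do not determine the largest admissible $m_0$, nor whether the equilibrium in (b) is unique.

## 2 Definitions and notation

Section 2.1 constructs the process and fixes the scales. Sections 2.2 and 2.3 contain estimates for the neutral model. Section 2.4 introduces an expansion around the neutral model and bounds its terms. Until Section 4 we take $d\ge2$.

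### 2.1 The random process

Throughout, $e$ denotes one of the $2d$ unit vectors. Give each site $x$ a rate-$2$ Poisson process of marks $(U,e)$, with $U$ uniform on $[0,2]$ and $e$ uniform. At a mark, $x$ copies the type of $x+e$ if $U\le R_x(\eta(x))$. These updates preserve the coordinatewise order.

For finite $\Lambda\subset\mathbb Z^d$, the process *frozen outside* $\Lambda$ ignores the marks outside $\Lambda$. The process *killed outside* $\Lambda$ is the frozen process with all sites outside $\Lambda$ set to $0$ at the start. It increases with $\Lambda$ and lies below the original process.

Put $B(r)=[-r,r]^d\cap\mathbb Z^d$ and
$$
K=\log(1/\varepsilon),\quad \gamma=K^{-1/20},\quad G=\begin{cases}K,&d=2,\\1,&d\ge3,\end{cases}\quad \tau=\frac{\gamma G}{\varepsilon^2},\quad \ell=\sqrt\tau,\quad \delta=\sqrt{\gamma\log K}. \tag{2.1}
$$
We also need the non-increasing functions
$$
h(s)=\begin{cases}1/\log(\mathrm e+s),&d=2,\\1,&d\ge3,\end{cases}\qquad a(s)=\begin{cases}(1+s)^{-1/2},&d=2,\\(1+s)^{-3/4},&d\ge3.\end{cases}
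$$
Note that $h(\tau)\asymp1/G$.

We always take $\varepsilon$ small enough. Constants $c,C$ may depend on $d$, on $\mathbb P$, and on fixed degrees, orders and moments, but not on $\varepsilon$ or $m$. A quantity is *tiny* when it is at most $\mathrm e^{-cK^2}$. It remains tiny after multiplication by a fixed power of $1/\varepsilon$. For a function $X$ of $\omega$, we write $X=O_*(b)$ when $\|X\|_{L^q(\mathbb P)}\le C_qb$ for every $q<\infty$.

### 2.2 Polynomials and duality

Let $\chi_x(\eta)=2\eta(x)-1$ and $\chi_A=\prod_{x\in A}\chi_x$. A *polynomial* of degree at most $N$ is a function $f=\sum_{|A|\le N}\hat f(A)\chi_A$ for which
$$
\|f\|=\sum_A|\hat f(A)|<\infty .
$$
Clearly $\|f\|_\infty\le\|f\|$. When the coefficients depend on $\omega$, we put
$$
[f]_q=\sum_A\|\hat f(A)\|_{L^q(\mathbb P)},
$$
which bounds the $L^q(\mathbb P)$-norm of $\|f\|_\infty$.

Define $\theta_x\chi_A=\chi_{A+x}$ and $\nabla_e=\theta_e-1$. Thus a gradient moves *all* sites of $A$ together. We write $\nabla^j$ for any product of $j$ gradients.

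Let $L_0$ and $P_t$ be the generator and the semigroup of the neutral model. By duality, $P_t\chi_A=E[\prod_{x\in A}\chi_{X^x_t}]$, where the $X^x$ are coalescing rate-$1$ simple random walks. Equivalently, $P_t\chi_A=E[\chi_{A_t}]$ for annihilating walks $A_t$ started from $A$. Hence $P_t$ commutes with the shifts, and increases neither the degree nor the norm $\|\cdot\|$.

Put $\sigma_x=\frac12(V_x(0)-V_x(1))$ and $\nu_x=\frac12(V_x(0)+V_x(1))$. These variables are centred, $\mathbb E[\sigma_0\nu_0]=0$ and $\mathbb E[\sigma_0^2]>0$. Define
$$
D_x\chi_A=\frac{1_{\{x\in A\}}}{2d}\sum_e\chi_{A\setminus\{x\}}(1-\chi_x\chi_{x+e}),\qquad
D'_x\chi_A=\frac{1_{\{x\in A\}}}{2d}\sum_e\chi_{A\setminus\{x\}}(\chi_{x+e}-\chi_x). \tag{2.2}
$$
The resampling rate at $x$ equals $1+\varepsilon\nu_x-\varepsilon(\sigma_x+m\varepsilon)\chi_x$. The generator of the disordered model is therefore $L_0+\varepsilon\mathcal D$, where
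$$
\mathcal D=\mathcal D^{\rm r}+\mathcal D^{\rm c},\qquad \mathcal D^{\rm r}=\sum_x(\sigma_xD_x+\nu_xD_x'),\qquad \mathcal D^{\rm c}=m\varepsilon\sum_xD_x . \tag{2.3}
$$
The operator $\mathcal D$ raises the degree by at most one.

**Lemma 2.1.** *For fixed $j$ and every polynomial $f$ of degree at most $N$,*
$$
\|\nabla^jP_tf\|\le \mathrm e^{CN^2}(1+t)^{-j/2}\|f\|, \tag{2.4}
$$
$$
\sum_x\big(\|P_tD_xf\|+\|P_tD'_xf\|\big)\le CN\,h(t)\,\|f\|, \tag{2.5}
$$
*where $C$ does not depend on $N$.*

*Proof.* For (2.4) we use the idea behind the Mineka coupling (see [Lin92]). Let $\alpha=(2d\mathrm e)^{-N}/N!$ and $|A|\le N$. In one unit of time the annihilating system stays at $A$ with probability at least $\alpha$. It also moves to $A+e$ with probability at least $\alpha$, since each particle may jump once by $e$, in order of decreasing $x\cdot e$. Hence, in degree at most $N$,
$$
P_1=\alpha\,\tfrac12(1+\theta_e)+(1-\alpha)\Pi,
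$$
where $\Pi$ is a contraction that commutes with the shifts. For integer $t$, let $J$ be binomial with parameters $t$ and $\alpha$. Expanding $P_1^t$ gives, in operator norm,
$$
\|\nabla_eP_t\|\le E\big\|\nabla_e\big(\tfrac12(1+\theta_e)\big)^J\big\|\le C\,E[(1+J)^{-1/2}]\le C(\alpha(1+t))^{-1/2}.
$$
Contractivity extends this to real $t$. For $j>1$, cut $[0,t]$ into $j$ equal pieces.

Each summand in (2.2) is a difference of two monomials whose ratio is $\chi_x\chi_{x+e}$. In the duality formula the two cancel once the walks from $x$ and $x+e$ have met. These walks fail to meet by time $t$ with probability at most $Ch(t)$, which gives (2.5). ∎

### 2.3 Random walk and moment estimates

Let $p_t$ and $\Delta$ be the transition function and the generator of the rate-$1$ simple random walk. We use the following standard facts (see [LL10]).

**(R1)** We have $p_t(x)\le C(1+t)^{-d/2}$, and $p_t(x)\ge ct^{-d/2}$ when $t\ge1$ and $|x|^2\le4t$. Differences of $p_t$ of order $j$ have $\ell^1$-norm at most $C(1+t)^{-j/2}$ and $\ell^2$-norm at most $C(1+t)^{-d/4-j/2}$. For $\lambda\le\sqrt t$, the walk travels distance $\lambda\sqrt t$ before time $t$ with probability at most $C\mathrm e^{-c\lambda^2}$.

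**(R2)** Two independent walks started from neighbouring sites do not meet by time $t$ with probability $\asymp h(t)$. Moreover,
$$
\sum_yP(\text{the walks from $0$ and $y$ meet by time }t)\le C(1+t)h(t).
$$

**(R3)** Let $2\le u\le t$. Two independent walks meet during $[u,t]$ with probability at most $C\log(2t/u)/\log t$ for $d=2$, and at most $Cu^{-1/2}$ for $d\ge3$. The same bounds hold for a meeting during $[0,t]$ when the walks start at distance at least $\sqrt u$.

We also use the Khintchine inequalities for linear and quadratic forms in bounded independent variables:
$$
\sum_xk(x)\sigma_x=O_*(\|k\|_2),\qquad \sum_{x,y}k(x,y)\big(\sigma_x\sigma_y-\mathbb E[\sigma_x\sigma_y]\big)=O_*(\|k\|_2). \tag{2.6}
$$
Any factor $\sigma$ in (2.6) may be replaced by $\nu$.

The drift of Remark 1.4 involves two quantities. For $y\neq0$ and independent walks, put
$$
\pi_s(y)=\frac1{2d}\sum_eP\big(\text{the walks from $0,e$ do not meet by time $s$ and then occupy }\{0,y\}\big),
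$$
$$
\Theta(y)=\frac1{2d}\sum_eP\big(\text{no two of the walks from $0,e,y$ meet by time }\tau\big).
$$

**Lemma 2.2.** *We have*
$$
\int_0^\tau\sum_y\pi_s(y)\,\mathrm ds\le C\log K,\qquad \int_0^{\tau/2}\sum_y\pi_s(y)\Theta(y)\,\mathrm ds\ge \frac cG .
$$

*Proof.* The Markov property at time $s/2$ gives $\sum_y\pi_s(y)\le Ch(s)(1+s)^{-d/2}$, which implies the upper bound.

For $d\ge3$, (R2) and (R3) provide a fixed distant $y$ with $\Theta(y)\ge c$. Since $\pi_s(y)\ge c$ for $s\in[1,2]$, the lower bound follows.

Let $d=2$, $0<\lambda<\frac1{10}$ and $|y|\ge\tau^{1/2-\lambda}$. The walks from $0,e$ avoid each other until time $\tau$ with probability at least $c/K$, and until time $\sqrt\tau$ with probability at most $C/K$. Up to a tiny probability, none of the three walks travels distance $\tau^{1/3}$ by time $\sqrt\tau$. Given this, (R3) shows that the third walk meets one of the others by time $\tau$ with conditional probability at most $C\lambda+C/K$. Fixing $\lambda$ small, we get $\Theta(y)\ge c/K$.

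Let $X,Y$ be independent walks from $0,e$, and let $s\in[\tau^{1-\lambda},\tau/2]$. We claim that
$$
P(X_s=0,\ \text{no meeting by time }s)\ge \frac{c}{sK}.
$$
Put $u=s/K$. With probability at least $c/K$ there is no meeting by time $u$ and $|X_u|\le\sqrt s$. By (R1),
$$
P(X_s=0,\ \text{no meeting by time }u)\ge \frac{c}{sK}.
$$
We must subtract the paths with a first meeting in $(u,s]$. Avoiding a meeting until time $u/2$ costs a factor $C/K$. Condition on the walks up to that time.

- A meeting in $[u,s/2]$ followed by $X_s=0$ has probability at most $C\log K/(sK)$, by (R3) and (R1).
- For a meeting in $[s/2,s]$, bound the probability of each pair of positions at time $s/2$ by $C/s^2$. By translation invariance, the sum over these positions of $P(\text{meeting},\,X_s=0)$ is the sum in (R2), which is at most $Cs/K$.

The amount subtracted is thus at most $C\log K/(sK^2)$, which proves the claim.

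Finally, $P(X_s=0,\ |Y_s|<\tau^{1/2-\lambda})\le C\tau^{-\lambda}/s$. Hence $\sum_y\pi_s(y)\Theta(y)\ge c/(sK^2)$. Integrate this over $[\tau^{1-\lambda},\tau/2]$. ∎

### 2.4 The expansion around the neutral model

Put $T_0(t)=P_t$ and $T_k(t)=\varepsilon\int_0^tP_{t-u}\mathcal DT_{k-1}(u)\,\mathrm du$, so that
$$
T_k(t)=\varepsilon^k\int_{s_0+\dots+s_k=t}P_{s_k}\mathcal DP_{s_{k-1}}\cdots\mathcal DP_{s_0}\,\mathrm ds_1\cdots\mathrm ds_k. \tag{2.7}
$$
The naive bound $(\varepsilon t)^k$ is useless at $t=\tau$. The next lemma captures the cancellations.

**Lemma 2.3.** *Fix $N,k,q\ge1$. For $|A|\le N$ and $t\le\tau$,*
$$
[T_k(t)\chi_A]_q\le C\big(\varepsilon^2(1+t)h(t)\log K\big)^{k/2}\le C\delta^k, \tag{2.8}
$$
$$
\int_0^\tau[\nabla_eT_k(u)\chi_A]_q\,\mathrm du\le CK^2\ell\,\delta^k. \tag{2.9}
$$
*The terms in (2.7) with at least one factor $\mathcal D^{\rm c}$ contribute at most $C\delta^{k+1}$ to (2.8).*

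*Proof.* For any bounded field $\zeta$ on $\mathbb Z^d$ and any $r\ge0$,
$$
\zeta=p_r*\zeta-\Delta\int_0^rp_u*\zeta\,\mathrm du. \tag{2.10}
$$
By (R1), $\|p_r\|_2\le Ca(r)$ and $\int_0^r\|p_u\|_2\,\mathrm du\le Ca(r)(1+r)$.

Insert (2.10) for $\sigma$ into $\sum_x\sigma_xD_x$, and move $\Delta$ onto $x\mapsto D_x$ by summation by parts. Since $D_{x+e}=\theta_eD_x\theta_{-e}$ and $\nabla_e+\nabla_{-e}=-\nabla_e\nabla_{-e}$,
$$
D_{x+e}+D_{x-e}-2D_x=\nabla_eD_x\nabla_{-e}+\nabla_{-e}D_x\nabla_e-\nabla_e\nabla_{-e}D_x-D_x\nabla_e\nabla_{-e}.
$$
Thus, for every $r$, the operator $\mathcal D^{\rm r}$ is a sum of boundedly many operators
$$
\sum_x(\rho*\sigma)(x)\,\nabla^iD_x\nabla^j,\qquad i+j\in\{0,2\},\qquad \|\rho\|_2\le Ca(r)(1+r)^{(i+j)/2}, \tag{2.11}
$$
with $\rho$ deterministic, and of similar operators with $(\nu,D')$ in place of $(\sigma,D)$.

Use this representation for the $i$-th factor $\mathcal D$ in (2.7), with $r=s_{i-1}\wedge s_i$. Hölder's inequality and (2.6) bound the $L^q$-norm of the product of the random fields by a constant times the product of the norms $\|\rho\|_2$, uniformly in the sites. What remains is deterministic. Splitting $P_s$ into two halves and using Lemma 2.1, we have, in bounded degree,
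$$
\sum_x\|\nabla^jP_s\nabla^iD_xf\|\le Ch(s)(1+s)^{-(i+j)/2}\|f\|.
$$
Each gradient in (2.11) falls on a time interval of length at least $r$, and so compensates one factor $(1+r)^{1/2}$. Therefore
$$
[P_{s_k}\mathcal D\cdots\mathcal DP_{s_0}\chi_A]_q\le C\prod_{i=1}^k\big(a(s_{i-1}\wedge s_i)+\varepsilon\big)h(s_i), \tag{2.12}
$$
where the summands $\varepsilon$ come from $\mathcal D^{\rm c}$. An extra $\nabla_e$ on the left gives an extra factor $(1+s_k)^{-1/2}$.

It remains to integrate. One of the $s_i$ is at least $t/(k+1)$. Hence, for non-increasing $\psi_i\ge0$,
$$
\int_{s_0+\dots+s_k=t}\prod_{i=0}^k\psi_i(s_i)\le\frac{(k+1)^2}t\prod_{i=0}^k\int_0^t\psi_i . \tag{2.13}
$$
The case $t\le1$ of (2.8) is immediate. For $1\le t\le\tau$,
$$
\int_0^t h\le Cth(t),\quad\int_0^t a\le Cta(t),\quad\int_0^t ah\le Cta(t)h(t),\quad\int_0^t a^2h\le C\log K. \tag{2.14}
$$
Bound $a(s\wedge s')$ by $a(s)+a(s')$ and expand the product in (2.12). A term with $j$ factors $\varepsilon$ has the form $\varepsilon^ja(s_0)^{n_0}\prod_{i\ge1}a(s_i)^{n_i}h(s_i)$, where $n_i\le2$, $n_0,n_k\le1$ and $\sum_in_i=k-j$. With $H=th(t)$, (2.14) gives
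$$
\frac1t\int_0^ta^{n_0}\le CH^{-n_0/2},\qquad\int_0^ta^{n_i}h\le CH^{1-n_i/2}(\log K)^{n_i/2}.
$$
By (2.13), this term contributes at most $C(\varepsilon^2H\log K)^{(k+j)/2}$. This proves (2.8) and the last assertion.

For (2.9), integrate every $s_i$ freely over $[0,\tau]$. Compared with the above at $t=\tau$, the factor $1/\tau$ is absent, and the last integral is at most
$$
\int_0^\tau a(s)^{n_k}(1+s)^{-1/2}\,\mathrm ds\le CK\tau^{(1-n_k)/2}\le CK^2\tau^{-1/2}H^{1-n_k/2}.
$$
The bound is therefore multiplied by $CK^2\sqrt\tau$. ∎

## 3 Proof of the main theorem

Section 3.1 splits the change of the local type frequency during a time $\tau$ into four terms, and states a key lemma about them. Section 3.2 deduces Theorem 1.2 by a block construction of the kind described in [Dur95]. The four terms are treated in Sections 3.3–3.6.

### 3.1 Definitions and a key lemma

Partition $\mathbb Z^d$ into cubes of side $\lfloor\gamma^2\ell\rfloor$, called *cells*. Let $\kappa=\sqrt{c_*\gamma}$, where $c_*\in(0,1]$ is fixed in Section 3.2, and put
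$$
\Phi(v)=(1-|v|^2)_+^2,\qquad\varphi_x(z)=\tfrac14\,\Phi\big(\kappa(z-x)/\ell\big). \tag{3.1}
$$
Call $\eta$ *$x$-good* when every cell $Q$ contains at least $\lceil\sum_{z\in Q}\varphi_x(z)\rceil$ individuals of type $1$. Call it *$x$-minimal* when equality holds in every cell. Every $x$-good configuration lies above an $x$-minimal one.

By (R1), replacing $p_u(\cdot-y)$ by its cell averages changes it by at most $C\gamma^2\ell/\sqrt u$ in $\ell^1$. Hence, for $x$-minimal $\eta$,
$$
\big|P_u\chi_y(\eta)-\big(2(p_u*\varphi_x)(y)-1\big)\big|\le C\gamma^{3/2},\qquad y\in\mathbb Z^d,\ u\ge\gamma\tau/2. \tag{3.2}
$$

The position of the partition plays no role in our estimates, so we take $x=0$ and write $\varphi=\varphi_0$. Let $\eta_t$ be the process frozen outside $B(K^2\ell)$ and started from $\eta$. Fix a cell $Q\subset B(K\ell)$, write $\langle\cdot\rangle_Q$ for the average over $z\in Q$, and put $f=\langle\chi_z\rangle_Q$.

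Let $n\ge3$ be a fixed integer for which Lemma 3.3 below holds with $N=1$ and $b=11$. With $T_k=T_k(\tau)$,
$$
f(\eta_\tau)-P_\tau f(\eta)=T_1f(\eta)+T_2f(\eta)+\sum_{k=3}^nT_kf(\eta)+\Big(f(\eta_\tau)-\sum_{k=0}^nT_kf(\eta)\Big). \tag{3.3}
$$

**Lemma 3.1.** *There are $c_1,C_1>0$, not depending on $c_*$, and a function $\mathcal E=O_*(\gamma^{4/3})$ of $\omega$ such that, for all $0$-minimal $\eta$:*

1. $|T_1f(\eta)|\le C_1|m|\gamma+\mathcal E$;
2. $T_2f(\eta)\ge2c_1\gamma\langle\varphi\rangle_Q-\mathcal E$;
3. $\big|\sum_{k=3}^nT_kf(\eta)\big|\le\mathcal E$.

*Moreover, for every integer $p\ge2$:*

4. $\mathbb E\Big[\sup_\eta E^\omega_\eta\big|f(\eta_\tau)-\sum_{k=0}^nT_kf(\eta)\big|^{2p}\Big]\le C_pK^{-4p/5}$.

### 3.2 From the key lemma to the theorem

**The profile grows.** We first choose $c_*$ and $c_2>0$ such that
$$
(p_\tau*\varphi)(z)+c_1\gamma\varphi(z)\ge\varphi(z)+c_2\gamma,\qquad|z|\le\ell/\kappa+\ell. \tag{3.4}
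$$
Let $\ell Z$ have law $p_\tau$. Put $v=\kappa z/\ell$ and $v_\lambda=v+\lambda\kappa Z$, so that $|v|\le1+\kappa$. Since $\Phi$ has a Lipschitz gradient and $E[Z]=0$, Taylor's formula gives
$$
E[\Phi(v+\kappa Z)]-\Phi(v)=\kappa^2E\int_0^1(1-\lambda)\Big(8(v_\lambda\cdot Z)^21_{\{|v_\lambda|<1\}}-4\sqrt{\Phi(v_\lambda)}\,|Z|^2\Big)\mathrm d\lambda .
$$
As $\sqrt\Phi$ is Lipschitz, the negative part of the integrand contributes at least $-C\kappa^2(\sqrt{\Phi(v)}+\kappa)$.

Suppose that $|v|\ge\frac12$. With probability at least $c$, the vector $Z$ lies within distance $1$ of $-5v/|v|$. In that case $|v_\lambda|<1$ and $|v_\lambda\cdot Z|\ge1$ for $\lambda\in[\frac12,1]$, so the positive part contributes at least $c\kappa^2$. If instead $|v|<\frac12$, then $\sqrt{\Phi(v)}\ge\frac34$. In both cases
$$
E[\Phi(v+\kappa Z)]-\Phi(v)\ge\kappa^2\big(c-C\sqrt{\Phi(v)}\big)\ge\kappa^2\big(\tfrac c2-C'\Phi(v)\big).
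$$
Now $c_*=1\wedge(c_1/C')$ gives (3.4). We put $m_0=1\wedge(c_2/C_1)$.

**One step.** Let $|x'-x|\le\gamma\ell$. Let $q(x,x')$ be the maximum, over $x$-good initial states, of the quenched probability that the process killed outside $x+B(K^2\ell)$ is not $x'$-good at time $\tau$. We claim that
$$
\mathbb E[q(x,x')]\le C_bK^{-b}\qquad\text{for every }b. \tag{3.5}
$$
Take $x=0$. By monotonicity we may assume that $\eta$ is $0$-minimal. At most $K^d$ cells meet the support of $\varphi_{x'}$, and (3.4) holds on each of them.

By Lemma 3.1 and Markov's inequality with a high moment, $\mathcal E$ and the absolute value of the fourth term in (3.3) are at most $\gamma^{5/4}$ for all these cells, except with a probability that obeys the bound in (3.5). When this is so, (3.2)–(3.4) give
$$
f(\eta_\tau)\ge2\langle\varphi\rangle_Q-1+2c_2\gamma-C_1|m|\gamma-C\gamma^{5/4}\ge2\langle\varphi_{x'}\rangle_Q-1,
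$$
because $\|\varphi_{x'}-\varphi\|_\infty\le C\gamma^{3/2}$. Thus $\eta_\tau$ is $x'$-good, which proves (3.5).

**Blocks.** Put $L=\lceil K^3\rceil\lfloor\gamma\ell\rfloor$, $\tau_*=\lceil K^3\rceil\tau$ and $\Lambda(v)=Lv+B(2L)$ for $v\in\mathbb Z^d$. Fix a small $\delta_0>0$. Call $v$ *regular* when the following holds, both as stated and with the types exchanged: from every $Lv$-good state, with quenched probability at least $1-\delta_0$, the process killed outside $\Lambda(v)$ is $Lv'$-good at time $\tau_*$ for all neighbours $v'$ of $v$.

Apply (3.5) along the $\lceil K^3\rceil$ steps from $Lv$ to each $Lv'$, using the Markov property and monotonicity. Our hypotheses are invariant under an exchange of the types. Hence $v$ is regular with probability at least $1-\delta_0$ once $\varepsilon\le\varepsilon_0$. Regularity of $v$ depends only on $\omega$ in $\Lambda(v)$.

We now fix $\varepsilon$, and let constants depend on it for the rest of this subsection. We use three standard results.

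- [LSS97] Consider $\{0,1\}$-valued variables with a dependency graph of bounded degree. If each equals $1$ with probability close enough to $1$, then they dominate i.i.d. variables of any prescribed density $p<1$.
- [DP96] In site percolation on $\mathbb Z^d$, $d\geq 2$, with $p$ close to $1$, a box of side $r$ contains a connected open set filling half of it, with probability at least $1-\mathrm e^{-cr^{d-1}}$ for large $r$.
- Consider oriented site percolation on $I\times\mathbb N_0$, with steps $(i,k)\to(i\pm1,k+1)$ and $p$ close to $1$. The contour method [Dur84] gives the following.
  - **(O1)** For $I=\mathbb N_0$, an infinite open path starts at $(0,0)$ with positive probability.
  - **(O2)** For $I=\mathbb N_0$, the probability that an open path joins level $0$ to $[j,j+r]\times\{k\}$ tends to $1$ as $r\to\infty$, uniformly in $j$ and $k$.
  - **(O3)** For $I=\{0,\dots,r\}$, the probability that an open path joins level $0$ to level $\lceil\mathrm e^{cr}\rceil$ tends to $1$ as $r\to\infty$.

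Let $(v_i)_{i\in I}$ be a nearest-neighbour walk through regular sites that visits each site at most $2d+1$ times. Declare $(i,k)$ closed when $\eta_{k\tau_*}$ is $Lv_i$-good, but the process restarted from it and killed outside $\Lambda(v_i)$ fails to become good at all neighbours of $v_i$ after a time $\tau_*$. When the initial state consists of fair coin tosses, also declare $(i,0)$ closed if $\eta_0$ is not $Lv_i$-good. Since $\varphi\le\frac14$ and cells are large, this last event has probability at most $\delta_0$.

Given the earlier levels, the variables on level $k$ have a dependency graph of bounded degree, and each site is closed with probability at most $2\delta_0$. For small $\delta_0$, the open sites therefore dominate oriented percolation with $p$ close to $1$. Goodness is passed on along open paths.

*Proof of (a).* The regular sites dominate highly supercritical site percolation. Since $d\ge2$, they a.s. contain an infinite self-avoiding path $(v_i)_{i\ge0}$. With positive probability, a single individual of type $1$ has filled $\Lambda(v_0)$ at time $1$. Now apply (O1). The same argument works for type $0$.

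*Proof of (b).* Start from fair coin tosses, and let $\mu$ be a limit point of the Cesàro averages of the laws of $\eta_{k\tau_*}$. By the Feller property, $\mu$ is invariant under the evolution for a time $\tau_*$. By (O2), for every $j$, $\mu$-a.s. both types occur in $\bigcup_{i\ge j}\Lambda(v_i)$. Hence both types occupy infinitely many sites.

This property persists during $[0,\tau_*]$, since infinitely many sites of each type receive no mark. The average over $t\in[0,\tau_*]$ of the law at time $t$ started from $\mu$ is the required stationary distribution.

*Proof of (c).* Consider the $v$ with $\Lambda(v)\subset[1,n-2]^d$. By the Borel-Cantelli lemma, a.s. for all large $n$ they include a connected set of at least $cn^d$ regular sites. Let $(v_i)$ walk around a spanning tree of this set. Applying (O3) to both types gives the lower bound.

For the upper bound, note that all rates lie in $[\frac12,2]$. Before fixation, flips occur at rate at least $c$, and each flip adds an individual of type $1$ with conditional probability at least $\frac15$. Thus any $n^d$ consecutive flips lead to fixation with conditional probability at least $5^{-n^d}$. ∎

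### 3.3 First term

By (2.5), the part of $T_1f$ containing $\mathcal D^{\rm c}$ has norm at most $C|m|\varepsilon^2\int_0^\tau h\le C_1|m|\gamma$. By (2.12)–(2.14), the part containing $\mathcal D^{\rm r}$ has $[\,\cdot\,]_q$-norm at most a constant times
$$
\varepsilon\tau a(\tau)h(\tau)\le CK^{-1/2}. \tag{3.6}
$$
Since $K^{-1/2}=\gamma^{10}$, this proves Lemma 3.1(1). ∎

### 3.4 Second term

It suffices to treat $f=\chi_z$ and then average over $z\in Q$. By Lemma 2.3, the terms containing $\mathcal D^{\rm c}$ have norm $O_*(\delta^3)$. Let $T_2^{\rm r}$ be the remaining part. We first show that it is close to its mean, and then compute the mean.

**Fluctuations.** Take $z=0$ and put $Y=P_{s_2}\mathcal D^{\rm r}P_{s_1}\mathcal D^{\rm r}P_{s_0}\chi_0$. We claim that
$$
[Y-\mathbb EY]_q\le Ch(s_1)h(s_2)\big(a(s_0)a(s_1)+a(s_0)a(s_2)+a(s_1)a(s_2)\big). \tag{3.7}
$$
For $s_2\le s_1$ this follows from (2.12).

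Let $s_1\le s_2$. Expand the left factor $\mathcal D^{\rm r}$ as in (2.11), with $r=s_1$. We write out the terms with $\sigma$ and $D$, since those with $\nu$ and $D'$ are handled identically. Each term has the form
$$
\sum_v\sum_x\sigma_x\,(\rho*\sigma)(x+v)\;p_{s_0}(x)\,\theta_xP_{s_2/2}H_v,\qquad H_v=P_{s_2/2}\nabla^iD_v\nabla^jP_{s_1}D_0\chi_0 .
$$
Lemma 2.1 gives $\|\rho\|_2\sum_v\|H_v\|\le Ca(s_1)h(s_1)h(s_2)$.

Fix $v$, and let $\zeta(x)$ be $\sigma_x(\rho*\sigma)(x+v)$ minus its mean. By the quadratic inequality in (2.6),
$$
(p_u*\zeta)(x)=O_*(\|p_u\|_2\|\rho\|_2).
$$
Apply (2.10) to $\zeta$ with $r=s_0\wedge s_2$, and move $\Delta$ onto $x\mapsto p_{s_0}(x)\theta_xP_{s_2/2}H_v$. By (R1) and (2.4), the norms of the second differences of this map sum to at most $C(1+r)^{-1}\|H_v\|$. The centred sum over $x$ therefore has $[\,\cdot\,]_q$-norm at most $Ca(s_0\wedge s_2)\|\rho\|_2\|H_v\|$. Summing over $v$ proves (3.7).

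By (2.13), (2.14) and (3.6), it follows that
$$
[T_2^{\rm r}\chi_z-\mathbb ET_2^{\rm r}\chi_z]_q\le C\big(\varepsilon\tau a(\tau)h(\tau)\big)^2\le C/K .
$$

**The mean.** Different sites are independent and $\mathbb E[\sigma_0\nu_0]=0$. Hence
$$
\mathbb ET_2^{\rm r}\chi_z=\varepsilon^2\int_{s_0+s_1+s_2=\tau}\sum_xp_{s_0}(x-z)\,\theta_xP_{s_2}\Big(\mathbb E[\sigma_0^2]\,D_0P_{s_1}D_0\chi_0+\mathbb E[\nu_0^2]\,D'_0P_{s_1}D'_0\chi_0\Big).
$$
From (2.2) and duality,
$$
D'_0P_sD'_0\chi_0=\frac{\Delta p_s(0)}{2d}\sum_e\nabla_e\chi_0,\qquad D_0P_sD_0\chi_0=-\frac1{2d}\sum_e\sum_{y\neq 0}\pi_s(y)\,\chi_y(1-\chi_0\chi_e).
$$
Since $\int_0^\infty|\Delta p_s(0)|\,\mathrm ds=1$, (2.4) shows that the part with $\nu$ has norm at most $C\varepsilon^2\ell$.

Evaluate the part with $\sigma$ at a $0$-minimal $\eta$. It is $-\mathbb E[\sigma_0^2]$ times an integral, with non-negative weights, of
$$
U=E\big[\chi_{Z_{s_2}}(1-\chi_{X_{s_2}}\chi_{Y_{s_2}})\big](\eta),
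$$
where $X,Y,Z$ are coalescing walks from $x,x+e,x+y$. Here $|U|\le Ch(s_2)$. By Lemma 2.2, the integral of $h(s_2)$ against the weights is at most $C\gamma\log K$. We make three reductions.

- We discard $s_2\le\gamma\tau$, at a cost $C\gamma^2\log K$.
- We let the walks that are distinct at time $s_2/2$ continue independently. This changes the outcome only if $X$ and $Y$ are distinct at time $s_2/4$ and some pair coalesces during $[s_2/2,s_2]$. By (R2) and (R3), it changes $U$ by at most $Ch(s_2)/K$.
- We assume that all three walks lie within distance $3\ell\log K$ of $z$ at time $s_2/2$. Bound $\pi_{s_1}(y)$ by dropping the non-meeting condition. Then (R1) shows that the total cost is at most $CK^2\mathrm e^{-c\log^2K}$.

Put $\mu=2\varphi(z)-1$. The Lipschitz constant of $\varphi$ is at most $C\gamma^{1/2}/\ell$. Hence (3.2) gives
$$
P_{s_2/2}\chi_w(\eta)=\mu+O(\gamma^{1/2}\log K)
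$$
at each of the three positions $w$.

Now condition on the walks at time $s_2/2$. If $X$ and $Y$ have coalesced, then the expression inside $U$ vanishes. If they have not, but $Z$ has coalesced with one of them, then it equals $\pm(\chi_{X_{s_2}}-\chi_{Y_{s_2}})$, whose conditional mean is $O(\gamma^{1/2}\log K)$. If all three are distinct, then its conditional mean is $\mu(1-\mu^2)+O(\gamma^{1/2}\log K)$. Consequently,
$$
\mathbb ET_2^{\rm r}\chi_z(\eta)=-\mathbb E[\sigma_0^2]\,J\,\mu(1-\mu^2)+O(\gamma^{3/2}\log^2K), \tag{3.8}
$$
where $J$ is the integral over $s_2\geq\gamma\tau$, against the weights, of the probability that the three walks are distinct at time $s_2/2$.

Restrict to $s_1\le\tau/2$ and $s_2\in[\tau/4,\tau/2]$. Lemma 2.2 then gives $J\ge c\varepsilon^2\tau/G=c\gamma$. Since $\varphi\le\frac14$,
$$
-\mu(1-\mu^2)=4\varphi(z)(1-\varphi(z))(1-2\varphi(z))\ge\tfrac32\varphi(z).
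$$
This proves Lemma 3.1(2). ∎

### 3.5 Third term

By (2.8), $\sum_{k=3}^n\|T_kf\|=O_*(\delta^3)$. Since $\delta^3=(\gamma\log K)^{3/2}\le\gamma^{4/3}$, this proves Lemma 3.1(3). ∎

### 3.6 Fourth term

We first show that the expansion approximates the true semigroup. Each order gains only a power of $K$, while the naive bound on the remainder loses a factor $\varepsilon\tau$. We recover this factor from a regularity estimate for the disordered process itself.

Let $T\in[1/\varepsilon,\tau]$, let $\Lambda=B(K^2\sqrt T)$, and let $S_t$ be the quenched semigroup of the process frozen outside $\Lambda$. Let $\mathcal A_N$ be the family of sets $A\subset B(NK\sqrt T)$ with $|A|\le N$, and put
$$
w_N(t)=\max_{A\in\mathcal A_N}\max_e\|S_t\nabla_e\chi_A\|_\infty .
$$
The function $w_N$ is non-increasing and at most $2$. We only use $N\le3\log K$.

Call a polynomial *$N$-local* when its degree is at most $N$, its norm is at most a fixed power of $1/\varepsilon$, and its coefficients have tiny total mass on the sets not contained in $B((N+\frac12)K\sqrt T)$. Let $g=\chi_A$ or $g=\nabla_e\chi_A$ with $A\in\mathcal A_N$. By the displacement bound in (R1), $T_k(u)g$ is $(N+k)$-local for fixed $k$ and $u\le T$.

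The generator of $S_t$ agrees with $L_0+\varepsilon\mathcal D$ on monomials $\chi_A$ with $A\subset\Lambda$. On other monomials the difference is at most $C|A|$ in supremum norm. Differentiating $u\mapsto S_{t-u}\sum_{k\le n}T_k(u)g$ therefore gives, for fixed $n\geq0$ and $t\le T$,
$$
S_tg-\sum_{k=0}^nT_k(t)g=\varepsilon\int_0^tS_{t-u}\mathcal DT_n(u)g\,\mathrm du+\text{tiny}. \tag{3.9}
$$

**Lemma 3.2.** *For fixed $N$, outside a set of environments of tiny probability,*
$$
w_N(t)\le C\big((1+t)^{-1/2}+\varepsilon K^3\big),\qquad t\le T.
$$

*Proof.* Use (2.10) with $r=\varepsilon^{-2}$ to write
$$
\sigma_x=(p_r*\sigma)(x)+\sum_{i=1}^d\big(b_i(x-e_i)-b_i(x)\big),
$$
where $b_i$ is $1/2d$ times the forward difference of $\int_0^rp_u*\sigma\,\mathrm du$ in the coordinate direction $e_i$. By (R1), the kernels defining $p_r*\sigma$ and $b_i$ have $\ell^2$-norms at most $C\varepsilon$ and $CK$. By Hoeffding's inequality, outside an event of tiny probability,
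$$
|p_r*\sigma|\le\varepsilon K,\qquad |b_i|\le K^2\qquad\text{throughout }\Lambda .
$$
The same holds for $\nu$. We work with such an environment. Outside $\Lambda$ these fields are bounded by $C\varepsilon^{-2}$.

Sum by parts and use $D_{x+e}-D_x=\nabla_eD_x\theta_{-e}+D_x\nabla_{-e}$. For $N$-local $g$ this gives
$$
\|S_u\mathcal Dg\|_\infty\le CNK^2\Big(\big(w_{N+1}(u)+\varepsilon\big)\|g\|+\sum_e\|\nabla_eg\|\Big)+\text{tiny}. \tag{3.10}
$$

Put $\beta=\varepsilon K^3$, and let $a_N$ be the constant in (2.4) for $j=1$. Let $X_N$ be the smallest number $\ge1$ for which
$$
w_N(t)\le a_N(1+t)^{-1/2}+\beta X_N,\qquad t\le T.
$$
Trivially $X_N\le2/\beta\le\mathrm e^K$.

Apply (3.9) with $n=0$ to $\nabla_e\chi_A$, and insert (3.10) and (2.4). With constants $C_N\le\mathrm e^{CN^2}$, we obtain
$$
\begin{aligned}
w_N(t)&\le\frac{a_N}{\sqrt{1+t}}+C_N\varepsilon K^2\int_0^t\Big(\frac{w_{N+1}(t-u)+\varepsilon}{\sqrt{1+u}}+\frac1{1+u}\Big)\mathrm du+\text{tiny}\\
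&\le\frac{a_N}{\sqrt{1+t}}+C_N\beta\big(1+\beta X_{N+1}\sqrt t\big).
\end{aligned}
$$
Use this bound for $t\le t_0=1/(\beta^2X_{N+1})$, and use $w_N(t)\le w_N(t_0)$ for $t_0<t\le T$. The result is
$$
X_N\le C_N\sqrt{X_{N+1}} .
$$
Iterating $j=\lceil2\log K\rceil$ times, we get
$$
\log X_N\le C\sum_{i\ge0}2^{-i}(N+i)^2+2^{-j}K,
$$
which is bounded uniformly in $\varepsilon$. ∎

**Lemma 3.3.** *Fix $N$ and $b$. For every sufficiently large fixed $n$, uniformly in $T\in[1/\varepsilon,\tau]$, $t\le T$ and $A\in\mathcal A_N$,*
$$
\Big\|S_t\chi_A-\sum_{k=0}^nT_k(t)\chi_A\Big\|_\infty=O_*(K^{-b}).
$$

*Proof.* The left-hand side is always bounded by a power of $1/\varepsilon$, so the exceptional environments of Lemma 3.2 contribute a tiny amount. For the other environments, insert (3.10) and Lemma 3.2 into (3.9), and apply Lemma 2.3. The $L^q$-norm of the remainder is at most
$$
C\varepsilon K^2\big(\ell+\varepsilon K^3\tau+K^2\ell\big)\delta^n\le CK^6\delta^n,
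$$
since $\varepsilon^2\tau\le K$. Finally, $\delta\le K^{-1/50}$. ∎

We now turn to the fluctuations of the dynamics.

*Proof of Lemma 3.1(4).* From here on, $S_t$ refers to $T=\tau$. Put
$$
M=\lceil K^{10}\rceil,\qquad \tau'=\tau/M,\qquad F_j=\sum_{k=0}^nT_k(\tau-j\tau')f,\quad 0\le j\le M.
$$
Then $F_M=f$. By Lemma 3.3 and the choice of $n$, we have $\|S_{\tau'}F_j-F_{j-1}\|_\infty=O_*(K^{-11})$. Up to an error $O_*(K^{-1})$, the fourth term in (3.3) is therefore the sum of the martingale differences
$$
F_j(\eta_{j\tau'})-S_{\tau'}F_j(\eta_{(j-1)\tau'}),\qquad 1\le j\le M .
$$
Let $v_j$ and $u_j$ be the suprema, over initial states, of the quenched variance and of the quenched $2p$-th central moment of $F_j(\eta_{\tau'})$. By the Burkholder-Rosenthal inequality [Bur73], the quenched $2p$-th moment of the sum is at most
$$
C_p\Big(\sum_jv_j\Big)^p+C_p\sum_ju_j . \tag{3.11}
$$

**The coefficients.** Fix $j$ and a large $q$, and put $\bar F(A)=\|\hat F_j(A)\|_{L^q(\mathbb P)}$. The degree of $F_j$ is at most $n+1$. Lemma 2.3 and the translation invariance of $\mathbb P$ give
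$$
\sum_A\bar F(A)\le C,\qquad\sum_{A\ni y}\bar F(A)\le\frac C{|Q|},\quad y\in\mathbb Z^d. \tag{3.12}
$$
Sets outside $\mathcal A_{n+2}$ carry tiny mass, and we discard them.

Let $R=K^2\sqrt{\tau'}$. Write $A\sim A'$ when $A+B(R)$ and $A'+B(R)$ intersect. By (3.12),
$$
\sum_{A'\colon A'\sim A}\bar F(A')\le C\vartheta,\qquad\vartheta=\frac{R^d}{|Q|}\le C\big(K^2M^{-1/2}\gamma^{-2}\big)^d\le CK^{-29/5}. \tag{3.13}
$$

**Locality.** The type $\eta_{\tau'}(y)$ lies between its values in the two processes frozen outside $y+B(R)$, with all outside sites set to $0$ and to $1$, respectively. Apply Lemma 3.3, translated to $y$, with $T=\tau'$. The same polynomial approximates the mean of $\chi_y$ in both processes, and its values at the two initial states differ by a tiny amount.

Hence the two ordered processes disagree at $y$ with a quenched probability whose supremum over initial states is $O_*(K^{-b})$, for every $b$. Up to this error, $\eta_{\tau'}(y)$ is a function of the marks in $y+B(R)$. It follows that a joint central moment of $\chi_{A_1}(\eta_{\tau'}),\dots,\chi_{A_r}(\eta_{\tau'})$ is $O_*(K^{-b})$, uniformly in the initial state, as soon as one $A_i$ is related by $\sim$ to none of the others.

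**High moments.** A graph on $2p$ vertices without isolated vertices has a spanning forest with at least $p$ edges. Expand $u_j$, and use Hölder's inequality, (3.12) and (3.13). This gives $\mathbb E[u_j]\le C(\vartheta^p+K^{-b})$. For $p\ge2$ and $b$ large,
$$
\sum_j\mathbb E[u_j]\le CK^{10-29p/5}\le CK^{-4p/5}.
$$

**The variance.** Pairs $A\not\sim A'$ contribute $O_*(K^{-b})$ to $v_j$. For the other pairs we compare with the neutral model. Lemma 3.3 and (2.8) give
$$
\|S_{\tau'}\chi_A-P_{\tau'}\chi_A\|_\infty=O_*(M^{-1/2}),\qquad A\in\mathcal A_{2n+4}.
$$
Thus the covariance of $\chi_A(\eta_{\tau'})$ and $\chi_{A'}(\eta_{\tau'})$ is within $O_*(M^{-1/2})$ of its neutral value. By duality, the absolute value of the neutral covariance is at most
$$
2\sum_{y\in A,\,y'\in A'}P(\text{the walks from $y$ and $y'$ meet by time }\tau').
$$
Using (R2), (3.12) and (3.13), we arrive at
$$
\sum_jv_j=O_*\Big(\frac{\tau}{G|Q|}+\vartheta M^{1/2}+MK^{-b}\Big)=O_*(K^{-4/5}).
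$$
Indeed, $\tau/(G|Q|)$ is of order $\gamma^{-4}/K=K^{-4/5}$ for $d=2$, and is smaller than a positive power of $\varepsilon$ for $d\ge3$.

Inserting the last two estimates into (3.11) completes the proof of Lemma 3.1, and hence of Theorem 1.2. ∎

## 4 The one-dimensional model

*Proof of Theorem 1.3.* By symmetry and monotonicity, we may assume that type $1$ initially occupies an interval. Until extinction it then occupies an interval $\{U_t+1,\dots,W_t\}$. The right end $W$ jumps from $x$ to $x+1$ at rate $\frac12R_{x+1}(0)$, and to $x-1$ at rate $\frac12R_x(1)$. The left end $U$ has the same rates with the types exchanged. The two move independently until they meet, which is the moment of extinction. We let them continue independently afterwards.

Up to bounded factors, the resistances of the chain $W$ are the exponentials of a two-sided random walk with the symmetric increments $\log(R_x(1)/R_x(0))$. A.s. they are not summable in either direction. Hence $W$ is recurrent, and so is $U$.

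By Orey's theorem (see [Lin92]), the time-$t$ laws of either chain from two different starting points merge in total variation. The same then holds for the pair $(U,W)$, so its bounded harmonic functions are constant. In particular,
$$
H(\omega)=P^\omega(U_t<W_t\text{ for all large }t)
$$
does not depend on the starting points. By Lévy's zero-one law it equals $0$ or $1$. It is invariant under shifts of $\omega$, and is therefore $\mathbb P$-a.s. constant.

Exchanging the types preserves $\mathbb P$ and exchanges the two chains. If $H=1$ a.s., then also $W_t<U_t$ for all large $t$ a.s., which is impossible. Hence $H=0$ a.s. Since the chains make unit steps and never jump simultaneously, they meet. ∎
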